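\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Cycles on Hermitian Hypersurfaces]{Linear Subspaces and Integral Algebraic Cycles on Hermitian Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Fermat hypersurface of dimension $2m$ and degree $p^{n}+1$ in characteristic $p$. We decide when the $m$-dimensional linear subspaces of $X$ generate the lattice of algebraic $m$-cycles modulo numerical equivalence: this happens exactly when $n\leq 2$, or when $m=1$, $p=2$ and $n\leq 5$. The proof computes the elementary divisors of the lattice of linear subspaces and compares them with those coming from crystalline cohomology.

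As an application, we find the index of the span of the lines in the N\'eron--Severi group of the Fermat surface of degree $p^{n}+1$, and we show that its square is the order of the Brauer group over $\F_{p^{2n}}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^{n}$ be a prime power, let $m\geq 1$, and let $X$ be the hypersurface
\begin{equation*}
z_{0}^{q+1}+z_{1}^{q+1}+\dots +z_{2m+1}^{q+1}=0
\end{equation*}
over $\overline{\F}_{p}$. Two lattices are attached to it: the group $N$ of algebraic $m$-cycles modulo numerical equivalence, and the subgroup $L\subseteq N$ generated by the $m$-dimensional linear subspaces of $X$. For $m=1$ these are the N\'eron--Severi group and the span of the lines.

The equation of $X$ is a Hermitian form over $\F_{q^{2}}$. Using the resulting action of the unitary group, J. Tate and J. Thompson showed that the rank of $N$ is the whole middle Betti number (\cite{Tate}); this was one of the first examples in support of the Tate conjecture. In \cite{Shim}, I. Shimada proved that $L$ already has this rank and that its discriminant is a power of $p$, and he studied the case $q=2$ in detail. Thus $N/L$ is a finite $p$-group. These results leave open whether it vanishes, that is, whether linear subspaces account for all cycles \textit{integrally}. For surfaces they do if $q=2$ (the cubic surface) and if $q=3$ (cf. \cite{KS}, \S 3).

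The corresponding question for complex Fermat surfaces goes back to N. Aoki and T. Shioda (\cite{AS}). It has a positive answer: whenever the lines span the N\'eron--Severi group over $\Q$, they span it over $\Z$. This was proved in degree at most $100$ by M. Sch\"utt, T. Shioda and R. van Luijk (\cite{SSvL}), by means of supersingular reduction, and in all degrees by A. Degtyarev (\cite{Deg}).

In this paper we settle the question for $X$, for all $q$ and $m$. We first compute the elementary divisors of $L$. Their product has a simple expression in terms of the Hodge numbers of $X$ (cf. Corollary \ref{disc}):

\bigskip

\noindent \textbf{Proposition.} \textit{We have $|\disc L|=q^{s}$, where $s=\sum_{j=-m}^{m}|j|\,h^{m+j,m-j}(X)$.}

\bigskip

In section 3 we compare $L$ with the lattice of Tate classes in the crystalline cohomology of $X$. Each character of a maximal torus of the unitary group occurring in the cohomology determines a closed walk on $\Z$, whose steps are Hodge types. The Tate classes see the distance between the highest and the lowest point of the walk, while the linear subspaces see half of its total length. The two numbers differ as soon as the walk oscillates. From this we obtain, in sections 4 and 5, the main result (cf. Theorems \ref{surfaces} and \ref{higher}):

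\bigskip

\noindent \textbf{Theorem.} \textit{The linear subspaces generate $N$ if and only if $q\in \{p,p^{2}\}$, or $m=1$ and $q\in \{8,16,32\}$. If $m=1$, then}
\begin{equation*}
[\NS(X):L]^{2}=|\Br(X_{/\F_{q^{2}}})|,
\end{equation*}
\textit{and the index is given by the explicit formula (\ref{indexformula}).}

\bigskip

In particular the analogue of Degtyarev's theorem is false in every positive characteristic. The first counterexample in this family is the Fermat surface of degree $28$ in characteristic $3$, whose lines span a subgroup of index $9$. For $m\geq 2$ we decide whether $N/L$ vanishes and we bound its order from above, but we do not compute that order.

Some of our tools have appeared in neighbouring settings. The computation of a lattice of Tate classes from the Hodge types of eigenspaces follows T. Ekedahl, who applied it to N\'eron--Severi groups of Fermat surfaces (\cite{Ek}, \S 4). N. Dummigan used crystalline methods to compute Tate--Shafarevich groups attached to Hermitian curves, and the threshold $n\leq 2$ occurs there as well (\cite{Dum1}, \cite{Dum2}). Our first torus is a product of copies of the one used by B. Haastert and J.C. Jantzen for the Drinfeld curve (\cite{HJ}). The expansion of an additive character in Teichm\"uller monomials is that of J. Ax (\cite{Ax}), and monomial bases together with Stickelberger's theorem were used to find Smith normal forms in \cite{CSX}. The ruled surfaces of section 5 belong to the inductive structure of Fermat varieties (\cite{SK}).

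\section{The lattice of linear subspaces}

We fix some notation. Let $k=\overline{\F}_{p}$, let $W$ be its ring of Witt vectors, and let $[\,\cdot \,]:k\rightarrow W$ be the Teichm\"uller map. We put $\cO=W[\zeta _{p}]$ and $\pi =\zeta _{p}-1$, and we normalize the valuation $v$ by $v(p)=1$. We let $\mu $ be the group of $(q+1)^{th}$ roots of unity in $k$, and we set $r=m+1$.

After a linear change of coordinates over $\F_{q^{2}}$, the equation of $X$ becomes:
\begin{equation}
\sum\nolimits_{a=1}^{r}\left( x_{a}^{q}y_{a}-x_{a}y_{a}^{q}\right) =0.
\label{split}
\end{equation}
The left hand side is a non-degenerate skew-Hermitian form on $\F_{q^{2}}^{2r}$, and we denote by $G$ its unitary group. We shall use two abelian subgroups of $G$, both of order prime to $p$. The first is $T=(\F_{q^{2}}^{\times })^{r}$, acting by $(x_{a},y_{a})\mapsto (t_{a}x_{a},t_{a}^{-q}y_{a})$. The second is $T'=\mu ^{2r}$, acting diagonally on the Fermat coordinates $z_{j}$. Automorphisms act on cycles and on cohomology by pull-back.

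\subsection{Generators for $L$}

The $m$-dimensional linear subspaces of $X$ correspond to the maximal isotropic subspaces $\Lambda \subset \F_{q^{2}}^{2r}$. We write $\Lambda $ also for the class in $N$, and dimensions of such subspaces are always vector space dimensions. Let $\eta \in N$ be the class of a linear section of codimension $m$. One has:
\begin{equation}
\eta \cdot \eta =q+1,\qquad \eta \cdot \Lambda =1,\qquad \Lambda \cdot \Lambda '=\frac{1-(-q)^{\dim (\Lambda \cap \Lambda ')}}{q+1},
\label{numbers}
\end{equation}
the last equality being the excess intersection formula for linear subspaces of a smooth hypersurface of degree $q+1$. We recall from \cite{Shim}:

\begin{proposition}
\label{shimada}\textbf{(I. Shimada)} The lattice $L$ is non-degenerate of rank $b_{2m}(X)$, and $|\disc L|$ is a power of $p$. In particular $N/L$ is a finite $p$-group.
\end{proposition}

For a Hermitian $r\times r$ matrix $A$ over $\F_{q^{2}}$, let $\Lambda _{A}$ be the subspace $y=Ax$. These are the maximal isotropic subspaces meeting $\Lambda _{\infty }=\{x=0\}$ trivially.

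\begin{lemma}
\label{generators}The group $L$ is generated by $\eta $ and the classes $\Lambda _{A}$.
\end{lemma}

\begin{proof}
If $\Sigma $ is isotropic of dimension $r-1$, then $X\cap \PP(\Sigma ^{\perp })$ is the union of the $q+1$ maximal isotropic subspaces containing $\Sigma $. Their classes therefore add up to $\eta $; in particular $\eta \in L$.

Let $d=\dim (\Lambda \cap \Lambda _{\infty })>0$. Choose $0\neq u\in \Lambda \cap \Lambda _{\infty }$ and a hyperplane $\Sigma \subset \Lambda $ not containing $u$. Let $\Lambda '\neq \Lambda $ be another maximal isotropic subspace containing $\Sigma $. A vector of $\Lambda '\cap \Lambda _{\infty }$ is orthogonal to $\Sigma $ and to $u$, so it lies in $\Lambda \cap \Lambda '=\Sigma $. Hence $\dim (\Lambda '\cap \Lambda _{\infty })=d-1$, and we conclude by induction on $d$.
\end{proof}

Since $\eta \cdot \eta $ is prime to $p$, we have an orthogonal decomposition $L\otimes \Z_{p}=\Z_{p}\eta \oplus L^{\circ }$. The lattice $L^{\circ }$ is spanned by the classes $\Lambda _{A}^{\circ }=\Lambda _{A}-\eta /(q+1)$, and:
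\begin{equation}
\Lambda _{A}^{\circ }\cdot \Lambda _{B}^{\circ }=-\frac{(-q)^{\dim \ker (A-B)}}{q+1}.
\label{gram}
\end{equation}

\subsection{A ring of functions}

Let $\psi (t)=\zeta _{p}^{\mathrm{Tr}_{\F_{q}/\F_{p}}(t)}$ for $t\in \F_{q}$. For $A$ Hermitian, define:
\begin{equation*}
f_{A}:\F_{q^{2}}^{r}\rightarrow \cO,\qquad f_{A}(x)=\psi \Big( \sum\nolimits_{a,b}A_{ab}\,x_{a}^{q}x_{b}\Big) .
\end{equation*}
Let $\cR$ be the $\cO$-span of these functions. It is a ring, since $f_{A}f_{B}=f_{A+B}$.

\begin{lemma}
\label{ring}The $\cO$-algebra $\cR$ is generated by the functions $\pi \,[x_{a}^{q}x_{b}]^{p^{i}}$, for $1\leq a,b\leq r$ and $i\in \Z/2n\Z$.
\end{lemma}

\begin{proof}
Let $s(e)$ be the sum of the base $p$ digits of $e$. By Stickelberger's theorem (cf. \cite{Ax}) there are expansions, valid also at $t=0$:
\begin{equation*}
\psi (t)=\sum_{e=0}^{q-1}B_{e}[t]^{e}\quad (t\in \F_{q}),\qquad \psi (t+t^{q})=\sum_{e=0}^{q^{2}-1}B_{e}'[t]^{e}\quad (t\in \F_{q^{2}}),
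\end{equation*}
in which $B_{e}$ and $B_{e}'$ are unit multiples of $\pi ^{s(e)}$. The entries $A_{aa}\in \F_{q}$ and $A_{ab}\in \F_{q^{2}}$ ($a<b$) are independent coordinates on the set of Hermitian matrices. The monomials in their Teichm\"uller lifts, with exponents in the above ranges, form an $\cO$-basis of the functions on this set. Expanding $f_{A}(x)$ in this basis, we see that $\cR$ is the $\cO$-span of the coefficients:
\begin{equation*}
\prod\nolimits_{a}B_{e_{a}}[x_{a}^{q+1}]^{e_{a}}\cdot \prod\nolimits_{a<b}B_{e_{ab}}'[x_{a}^{q}x_{b}]^{e_{ab}}.
\end{equation*}
Up to units, the functions in the statement are among these; for $a>b$ use $x_{a}^{q}x_{b}=(x_{b}^{q}x_{a})^{q}$. Conversely, writing the exponents in base $p$, each coefficient is a unit times a product of functions in the statement.
\end{proof}

The monomials $[x]^{c}=\prod_{a}[x_{a}]^{c_{a}}$, with $0\leq c_{a}\leq q^{2}-1$, are a basis of the $\cO$-valued functions on $\F_{q^{2}}^{r}$. Those invariant under $\mu $ are indexed by:
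\begin{equation*}
\cC=\Big\{ c\in \{0,\dots ,q^{2}-1\}^{r}:\sum\nolimits_{a}c_{a}\equiv 0\ (\mathrm{mod}\ q+1)\Big\} .
\end{equation*}

\begin{definition}
Let $i\in \Z/2n\Z$. For $0\leq e<q^{2}-1$, let $\langle e\rangle _{i}$ be the fractional part of $p^{i}e/(q^{2}-1)$, and put $\langle q^{2}-1\rangle _{i}=1$. For $c\in \{0,\dots ,q^{2}-1\}^{r}$ we set:
\begin{align*}
S_{i}(c)&=\sum\nolimits_{a}\langle c_{a}\rangle _{i}, & h_{i}(c)&=S_{i}(c)-S_{i+n}(c), \\
\lambda (c)&=\sum\nolimits_{i=0}^{n-1}\max \left( S_{i}(c),S_{i+n}(c)\right) , & D(c)&=\sum\nolimits_{i=0}^{n-1}|h_{i}(c)|.
\end{align*}
\end{definition}

The numbers $p\langle e\rangle _{i}-\langle e\rangle _{i+1}$ are the $2n$ digits of $e$ in base $p$; in particular they are non-negative integers. We also have $h_{i}(c)\equiv -p^{i}\sum_{a}c_{a}/(q+1)$ modulo $\Z$, so the $h_{i}(c)$ are integers if and only if $c\in \cC$.

\begin{proposition}
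\label{basis}We have $\cR=\bigoplus_{c\in \cC}\cO\cdot \pi ^{(p-1)\lambda (c)}[x]^{c}$.
\end{proposition}

\begin{proof}
A product of functions $[x_{a}^{q}x_{b}]^{p^{i}}$ equals $[x]^{c}$ for some $c\in \cC$. By Lemma \ref{ring} we must show that every $[x]^{c}$ with $c\in \cC$ is such a product, and that the least possible number of factors is $(p-1)\lambda (c)$. Write $S_{i}=S_{i}(c)$ and $M_{i}=\max (S_{i},S_{i+n})$.

Consider a factorization with $\ell $ factors. Split each factor as $[x_{a}]^{p^{i+n}}[x_{b}]^{p^{i}}$, and let $u_{a,j}$ be the number of times that $[x_{a}]^{p^{j}}$ appears ($0\leq j<2n$). The sum $\sum_{a}u_{a,j}$ depends only on $j$ modulo $n$. Put $t_{a,i}=\sum_{j}u_{a,j}\langle p^{j}\rangle _{i}$. This number is congruent to $\langle c_{a}\rangle _{i}$ modulo $\Z$, it is non-negative, and it is positive if $c_{a}>0$. Hence $t_{a,i}\geq \langle c_{a}\rangle _{i}$. Since $\sum_{a}t_{a,i}$ depends only on $i$ modulo $n$, it is at least $M_{i}$. Using $\sum_{i=0}^{2n-1}\langle p^{j}\rangle _{i}=1/(p-1)$, we find:
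\begin{equation*}
\frac{2\ell }{p-1}=\sum_{i=0}^{2n-1}\sum_{a}t_{a,i}\geq 2\lambda (c).
\end{equation*}

We now construct a factorization for which equality holds. Choose $i_{0}$ with $M_{i_{0}}=S_{i_{0}}$, and start from $t_{a,i_{0}}=\langle c_{a}\rangle _{i_{0}}$. Suppose we have numbers $t_{a,i}\in \langle c_{a}\rangle _{i}+\Z_{\geq 0}$ with sum $M_{i}$. We can then choose $t_{a,i+1}\in \langle c_{a}\rangle _{i+1}+\Z$ such that:
\begin{equation*}
\langle c_{a}\rangle _{i+1}\leq t_{a,i+1}\leq p\,t_{a,i},\qquad \sum\nolimits_{a}t_{a,i+1}=M_{i+1}.
\end{equation*}
Indeed the upper bound exceeds the lower bound by a non-negative integer, $M_{i+1}-S_{i+1}$ is an integer, and $S_{i+1}\leq M_{i+1}\leq pM_{i}$. After $2n$ steps the sum is $S_{i_{0}}$ again, which forces $t_{a,i_{0}+2n}=t_{a,i_{0}}$.

The numbers $w_{a,i}=p\,t_{a,i}-t_{a,i+1}$ are non-negative integers, and:
\begin{equation*}
\sum\nolimits_{i=i_{0}}^{i_{0}+2n-1}w_{a,i}\,p^{\,i_{0}+2n-1-i}=(q^{2}-1)\langle c_{a}\rangle _{i_{0}}.
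\end{equation*}
Raising $[x_{a}]$ to the power on the right gives the function $[x_{a}]^{p^{i_{0}}c_{a}}$. Therefore $[x]^{c}=\prod_{a,i}\big( [x_{a}]^{p^{-1-i}}\big) ^{w_{a,i}}$, the exponent of $p$ being read modulo $2n$. The sum $\sum_{a}w_{a,i}=pM_{i}-M_{i+1}$ depends only on $i$ modulo $n$, so the factors with index $i$ can be paired off with those with index $i+n$. This gives a factorization with $\sum_{i=0}^{n-1}(pM_{i}-M_{i+1})=(p-1)\lambda (c)$ factors.
\end{proof}

\subsection{Elementary divisors}

Let $M$ be a lattice over $W$ or $\cO$, with a non-degenerate symmetric form invariant under $T$ or $T'$. It is the direct sum of its eigenspaces $M_{\chi }$, and $M_{\chi }$ pairs non-trivially only with $M_{\chi ^{-1}}$. We say that $M$ has \textit{level $j$ at $\chi $} if the pairing between $M_{\chi }$ and $M_{\chi ^{-1}}$ is $p^{j}$ times a perfect pairing.

For $c\in \cC$, let $\chi _{c}$ be the character $t\mapsto [t]^{c}$ of $T$. It determines $c$ except that a coordinate $0$ may be replaced by $q^{2}-1$. Such a replacement adds $1$ to every $S_{i}(c)$; so it adds $n$ to $\lambda (c)$ and does not change the $h_{i}(c)$.

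\begin{proposition}
\label{levelL}The characters of $T$ on $L^{\circ }\otimes W$, counted with multiplicity, are the $\chi _{c}$ for $c\in \cC$. This lattice has level $D(c)$ at $\chi _{c}$.
\end{proposition}

\begin{proof}
Fix $\xi \in \F_{q^{2}}$ with $\xi ^{q+1}=-1$, and put $(f,g)=q^{-r}\sum_{x}f(x)g(\xi x)$. This is a non-degenerate symmetric form on the $\mu $-invariant functions, hence on $\cR$ by Proposition \ref{basis}. For $b\in \F_{q}^{\times }$ we have $\sum_{x\in \F_{q^{2}}}\psi (bx^{q+1})=-q$. Diagonalizing $A-B$ and putting $d=\dim \ker (A-B)$, we get:
\begin{equation*}
(f_{A},f_{B})=q^{-r}(-q)^{r-d}q^{2d}=(-1)^{r}(-q)^{d}.
\end{equation*}
This is a fixed unit times (\ref{gram}). Both forms being non-degenerate, $\Lambda _{A}^{\circ }\mapsto f_{A}$ defines an isomorphism $L^{\circ }\otimes \cO\simeq \cR$ that respects the forms up to this unit. An element $t\in T$ acts on $\cR$ by $f(x)\mapsto f(tx)$, which proves the first assertion.

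Fix $c$, and let $Z$ be the set of indices $a$ with $c_{a}\in \{0,q^{2}-1\}$; we may assume $c_{a}=0$ for $a\in Z$. Define $c'$ by $c_{a}'=0$ for $a\in Z$ and $c_{a}'=q^{2}-1-c_{a}$ otherwise. Then $\chi _{c'}=\chi _{c}^{-1}$ and $S_{i}(c')=r-|Z|-S_{i}(c)$, so that:
\begin{equation*}
\lambda (c)+\lambda (c')=(r-|Z|)n+D(c).
\end{equation*}
By Proposition \ref{basis}, a basis of $\cR_{\chi _{c}}$ consists of the functions
\begin{equation*}
\pi ^{(p-1)\lambda (c)}[x]^{c}\prod\nolimits_{a\in I}q[x_{a}]^{q^{2}-1}\qquad (I\subseteq Z),
\end{equation*}
and likewise for $c'$. In the pairing of these two bases, the sum over $x$ splits as a product over the coordinates. A coordinate outside $Z$ contributes a unit. A coordinate in $Z$ contributes the tensor factor
\begin{equation*}
\begin{pmatrix}
q^{2} & q(q^{2}-1) \\
q(q^{2}-1) & q^{2}(q^{2}-1)
\end{pmatrix},
\end{equation*}
which is $q$ times an invertible matrix. The level is therefore $-rn+\lambda (c)+\lambda (c')+|Z|n=D(c)$.
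\end{proof}

\section{The lattice of Tate classes}

Let $H=H_{cris}^{2m}(X/W)$, with its semilinear Frobenius $F$. Since $X$ is a smooth hypersurface, its crystalline cohomology is torsion free, its Hodge--de Rham spectral sequence degenerates, and $H/pH=H_{dR}^{2m}(X)$ (cf. \cite{Del}). The cup product on $H$ is perfect. We define:
\begin{equation*}
\cT=\{u\in H:Fu=p^{m}u\}.
\end{equation*}
Classes of algebraic cycles lie in $\cT$ (\cite{Gros}), and by Proposition \ref{shimada} they span $H[1/p]$. We thus have inclusions of finite index:
\begin{equation}
L\otimes \Z_{p}\subseteq N\otimes \Z_{p}\subseteq \cT.
\label{inclusions}
\end{equation}
We write $H=W\eta \oplus H^{\circ }$ and $\cT=\Z_{p}\eta \oplus \cT^{\circ }$, the sums being orthogonal.

\subsection{Hodge types of the eigenspaces}

\begin{lemma}
\label{hodge}Let $\chi $ be a character of $T$ or of $T'$ occurring in $H^{\circ }$. Then $\chi $ occurs in a single graded piece of the Hodge filtration of $H^{\circ }/pH^{\circ }$, say of type $(m+h(\chi ),m-h(\chi ))$. More precisely:
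\begin{enumerate}
\item for $T$ we have $h(\chi _{c})=h_{0}(c)$;
\item the characters of $T'$ are given by the tuples $\alpha \in \{1,\dots ,q\}^{2r}$ whose sum is divisible by $q+1$. Each has multiplicity one, and $h(\alpha )=r-\sum_{j}\alpha _{j}/(q+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation (\ref{split}) defines a smooth hypersurface over $W$, to which $T$ lifts by Teichm\"uller representatives. The same holds for the Fermat equation and $T'$. The Hodge cohomology of these lifts is free and compatible with base change (\cite{Del}), so we can compute characters in characteristic zero. By Griffiths' theorem (\cite{Gri}), the primitive part of type $(2m-j,j)$ is the component of degree $(j+1)(q+1)-2r$ of the Jacobian ring, twisted by the determinant. This gives (2).

The Jacobian ring of $x^{q}y-xy^{q}$ over $W$ is a graded complete intersection with reduction $k[x,y]/(x^{q},y^{q})$. It is therefore free on the monomials $x^{\alpha -1}y^{\beta -1}$ with $1\leq \alpha ,\beta \leq q$. After the twist, such a monomial has character $t\mapsto [t]^{\alpha -q\beta }=[t]^{e}$, where $e=(\alpha -1)+q(q-\beta )$. The integer $e$ runs once through $\{0,\dots ,q^{2}-1\}$, and:
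\begin{equation*}
\langle e\rangle _{0}-\langle e\rangle _{n}=1-\frac{\alpha +\beta }{q+1}.
\end{equation*}
For a product of $r$ such monomials with $\sum_{a}(\alpha _{a}+\beta _{a})=(j+1)(q+1)$, we obtain $h_{0}(c)=r-(j+1)=m-j$. This gives (1).
\end{proof}

For a character $\chi $ as in the lemma, we put $h_{i}(\chi )=h(\chi ^{p^{i}})$. Thus $h_{i}(\chi _{c})=h_{i}(c)$. For both tori we have $h_{i+n}(\chi )=-h_{i}(\chi )=h_{i}(\chi ^{-1})$.

\begin{corollary}
\label{disc}We have $|\disc L|=q^{s}$, with $s=\sum_{j}|j|\,h^{m+j,m-j}(X)$.
\end{corollary}

\begin{proof}
By Proposition \ref{levelL} the valuation of the discriminant is $\sum_{c\in \cC}D(c)$. Rotating the base $p$ digits permutes $\cC$ and shifts the sequence $(h_{i}(c))_{i}$. Hence this sum is $n\sum_{c}|h_{0}(c)|$, which is $ns$ by Lemma \ref{hodge}. No other prime divides the discriminant, by Proposition \ref{shimada}.
\end{proof}

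\subsection{The action of Frobenius}

Let $h=(h_{i})_{i\in \Z}$ be a sequence of integers with $h_{i+n}=-h_{i}$. Its partial sums $\sigma _{i}$, defined by $\sigma _{0}=0$ and $\sigma _{i+1}=\sigma _{i}+h_{i}$, have period $2n$. We put:
\begin{equation*}
D(h)=\sum\nolimits_{i=0}^{n-1}|h_{i}|,\qquad E(h)=\max\nolimits_{i}\sigma _{i}-\min\nolimits_{i}\sigma _{i},
\end{equation*}
and we write $D(\chi )$, $E(\chi )$ when $h=(h_{i}(\chi ))_{i}$. We say that $h$ \textit{oscillates} if $h_{0},\dots ,h_{n-1}$ has a subsequence of three terms with signs $+,-,+$ or $-,+,-$.

\begin{lemma}
\label{walk}We have $D(h)\geq E(h)$, with strict inequality if and only if $h$ oscillates.
\end{lemma}

\begin{proof}
Over one period, $\sigma $ has total variation $2D(h)$. This is at least $2E(h)$, with equality exactly when the non-zero $h_{i}$, read cyclically modulo $2n$, change sign at most twice. As $h_{i+n}=-h_{i}$, this is the case exactly when the non-zero terms among $h_{0},\dots ,h_{n-1}$ change sign at most once.
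\end{proof}

\begin{proposition}
\label{levelT}For every character $\chi $ of $T$ or $T'$ occurring in $H^{\circ }$, the lattice $\cT^{\circ }\otimes W$ has level $E(\chi )$ at $\chi $.
\end{proposition}

\begin{proof}
Put $\Phi =p^{-m}F$. The map $F$ sends $H_{\chi }^{\circ }$ into $H_{\chi ^{p}}^{\circ }$, which has the same rank. By the theorem of Mazur and Ogus (\cite{BO}, Theorem 8.26), the image of $F^{-1}(p^{j}H)$ in $H/pH$ is the $j^{th}$ step of the Hodge filtration. So for $j=m+h(\chi )$ the map $p^{-j}F$ is integral on $H_{\chi }^{\circ }$, and it is injective modulo $p$. We deduce:
\begin{equation*}
\Phi (H_{\chi }^{\circ })=p^{h(\chi )}H_{\chi ^{p}}^{\circ }.
\end{equation*}

The set of $u\in H^{\circ }$ such that $\Phi ^{i}u\in H^{\circ }$ for all $i\in \Z$ is therefore the lattice:
\begin{equation*}
M=\bigoplus\nolimits_{\chi }p^{-\min_{i}\sigma _{i}(\chi )}H_{\chi }^{\circ }.
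\end{equation*}
It contains $\cT^{\circ }$. Since $\Phi $ is bijective on $M$ and $k$ is algebraically closed, $M$ has a basis fixed by $\Phi $; hence $M=\cT^{\circ }\otimes W$. Finally $H_{\chi }^{\circ }$ and $H_{\chi ^{-1}}^{\circ }$ are in perfect duality, and $\sigma _{i}(\chi ^{-1})=-\sigma _{i}(\chi )$. So the level at $\chi $ is $E(\chi )$.
\end{proof}

\subsection{Comparing the two lattices}

Taking the ratio of the discriminants given by Propositions \ref{levelL} and \ref{levelT}, we obtain:
\begin{equation}
v\left( [\cT:L\otimes \Z_{p}]\right) =\frac{1}{2}\sum\nolimits_{c\in \cC}\left( D(\chi _{c})-E(\chi _{c})\right) .
\label{length}
\end{equation}

\begin{corollary}
\label{small}If $n\leq 2$, then $L=N$.
\end{corollary}

\begin{proof}
No sequence oscillates when $n\leq 2$. By Lemma \ref{walk} and (\ref{length}), the inclusions (\ref{inclusions}) are equalities. We conclude since $N/L$ is a $p$-group.
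\end{proof}

In section 5 we shall need the levels of $L$ with respect to the second torus. They can be read off from those for $T$, using the action of the whole group $G$.

\begin{proposition}
\label{transfer}For every character $\alpha $ of $T'$ occurring in $H^{\circ }$, the lattice $L^{\circ }\otimes W$ has level $D(\alpha )$ at $\alpha $.
\end{proposition}

\begin{proof}
Write $M=L^{\circ }\otimes W$. Since $M_{\alpha }$ has rank one, $M$ has some level $j$ at $\alpha $. The images of the sublattices $\{u\in M:u\cdot M\subseteq p^{l}W\}$, for $l\geq 0$, form a $G$-stable filtration of $\overline{M}=M/pM$. A character of $T$ or $T'$ at which $M$ has level $l$ occurs only in the $l^{th}$ graded piece.

Let $V$ be a composition factor, for the action of $G$, of the $j^{th}$ graded piece, chosen so that $\alpha $ occurs in $V$. Let $\chi $ be a character of $T$ occurring in $V$. By Proposition \ref{levelL} we have $j=D(\chi )$.

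The module $\overline{M}$ is defined over $\F_{p}$, so every Frobenius twist $V^{(p^{i})}$ is again one of its composition factors. By the Brauer--Nesbitt theorem, $V^{(p^{i})}$ is a composition factor of $H^{\circ }/pH^{\circ }$, and so of one of the graded pieces of the Hodge filtration. Both $\alpha ^{p^{i}}$ and $\chi ^{p^{i}}$ occur in that piece. Lemma \ref{hodge} gives $h_{i}(\alpha )=h_{i}(\chi )$ for all $i$, whence $j=D(\alpha )$.
\end{proof}

\section{Surfaces}

We recall the following fact from \cite{Ill}, II.5.8.5 and II.5.14. Let $Y$ be a smooth projective surface over $k$ with torsion free crystalline cohomology and degenerate Hodge--de Rham spectral sequence. Then $\NS(Y)\otimes \Z_{p}$ embeds in $H_{cris}^{2}(Y/W)^{F=p}$ with torsion free cokernel. In particular, if $\NS(Y)$ has rank $b_{2}(Y)$, then:
\begin{equation}
\NS(Y)\otimes \Z_{p}=H_{cris}^{2}(Y/W)^{F=p}.
\label{illusie}
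\end{equation}

In this section $m=1$. By (\ref{illusie}), formula (\ref{length}) computes $[\NS(X):L]$, and it remains to count the characters with a given sequence of Hodge types. For $j\in \Z$ put:
\begin{equation*}
\nu (j)=\#\left\{ (d_{1},d_{2},d_{3},d_{4})\in \{0,\dots ,p-1\}^{4}:d_{1}+d_{2}-d_{3}-d_{4}=j\right\} .
\end{equation*}
Notice that $\nu (j)>0$ if and only if $|j|\leq 2p-2$, and that $\nu (\pm (p+1))=\binom{p}{3}$.

\begin{lemma}
\label{count}Let $h$ be a sequence in $\{-1,0,1\}$ with $h_{i+n}=-h_{i}$. The number of $c\in \cC$ such that $h_{i}(c)=h_{i}$ for all $i$ is $\prod_{i=0}^{n-1}\nu (ph_{i}-h_{i+1})$.
\end{lemma}

\begin{proof}
A pair $c\in \{0,\dots ,q^{2}-1\}^{2}$ is the same as an arbitrary family of digits $d_{a,i}=p\langle c_{a}\rangle _{i}-\langle c_{a}\rangle _{i+1}$, for $a=1,2$ and $i\in \Z/2n\Z$. We have:
\begin{equation*}
p\,h_{i}(c)-h_{i+1}(c)=d_{1,i}+d_{2,i}-d_{1,i+n}-d_{2,i+n}.
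\end{equation*}
A periodic real sequence $(h_{i})$ is determined by the numbers $ph_{i}-h_{i+1}$. So $h_{i}(c)=h_{i}$ for all $i$ if and only if the right hand side equals $ph_{i}-h_{i+1}$ for $0\leq i<n$. These $n$ conditions involve disjoint sets of digits. They imply $c\in \cC$, because the $h_{i}$ are integers.
\end{proof}

\begin{theorem}
\label{surfaces}Let $X$ be the Fermat surface of degree $q+1=p^{n}+1$ over $k$. The lines span a subgroup of index $p^{e}$ in $\NS(X)$, where:
\begin{equation}
e=\frac{1}{2}\sum_{h}\left( D(h)-E(h)\right) \prod_{i=0}^{n-1}\nu (ph_{i}-h_{i+1}),
\label{indexformula}
\end{equation}
the sum being over the $3^{n}$ sequences in $\{-1,0,1\}$ with $h_{i+n}=-h_{i}$. We have $e=0$ if and only if $n\leq 2$, or $p=2$ and $n\leq 5$. The Brauer group of $X_{/\F_{q^{2}}}$ has order $p^{2e}$.
\end{theorem}

\begin{proof}
The formula follows from Proposition \ref{shimada}, (\ref{length}), (\ref{illusie}) and Lemma \ref{count}. By Lemma \ref{walk}, $e>0$ if and only if some oscillating sequence satisfies $|ph_{i}-h_{i+1}|\leq 2p-2$ for all $i$.

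For odd $p$ these inequalities always hold, and oscillating sequences exist exactly when $n\geq 3$. For $p=2$ the inequalities say that $1$ and $-1$ are never adjacent. An oscillating sequence has, in a period of length $2n$, six terms of alternating signs, and these must then be separated cyclically by six zeros. So $n\geq 6$. Conversely, for $n\geq 6$ we can take $(h_{0},\dots ,h_{n-1})=(1,0,-1,0,1,0,\dots ,0)$.

All the lines are defined over $\F_{q^{2}}$. Hence the Tate conjecture holds for $X_{/\F_{q^{2}}}$, its Frobenius acts on $H^{2}$ as multiplication by $q^{2}$, and its N\'eron--Severi group is the torsion free group $\NS(X)$. The Artin--Tate formula is a consequence of the Tate conjecture (\cite{Mil}; cf. also \cite{LLR}), and here it reads:
\begin{equation*}
|\Br(X_{/\F_{q^{2}}})|\cdot |\disc\NS(X)|=q^{2p_{g}(X)}.
\end{equation*}
By Corollary \ref{disc} the right hand side is $|\disc L|=p^{2e}|\disc\NS(X)|$.
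\end{proof}

\begin{remark}
For $n=3$ the oscillating sequences are $\pm (1,-1,1)$, with $D=3$ and $E=1$. Thus $e=2\binom{p}{3}^{3}$, and the index is $9$ for $q=27$. For $q=64$ the contributing sequences are $\pm (1,0,-1,0,1,0)$ and $\pm (0,1,0,-1,0,1)$. Each occurs $64$ times, and the index is $2^{256}$.
\end{remark}

\section{Higher dimensions}

For $m\geq 2$ we cannot appeal to (\ref{illusie}) on $X$, and we have to produce cycles outside $L$. We do this first on the fourfold.

\subsection{Ruled surfaces on the fourfold}

Let $m=2$. Write $X$ as $f(z)=f(z')$, where $z,z'$ are triples of variables and $f(z)=z_{0}^{q+1}+z_{1}^{q+1}+z_{2}^{q+1}$. Let $C$ be the plane curve $f=0$. For $(z,z')\in C\times C$, the line $\{(sz:tz')\}$ lies on $X$. These lines form a $\PP^{1}$-bundle over $C\times C$ that maps to $X$. This correspondence and its transpose give $T'$-equivariant maps:
\begin{equation*}
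\gamma :H_{cris}^{2}(C\times C/W)\rightarrow H,\qquad \gamma ^{t}:H\rightarrow H_{cris}^{2}(C\times C/W).
\end{equation*}
They preserve algebraic classes, and they intertwine $p^{-1}F$ on $H_{cris}^{2}(C\times C/W)[1/p]$ with $p^{-2}F$ on $H[1/p]$.

For $U$ in the unitary group of $f$, let $\Gamma _{U}\subset C\times C$ be its graph, and let $\Pi _{U}\subset X$ be the plane $z'=Uz$. This unitary group acts absolutely irreducibly on $H^{1}(C)$ (cf. \cite{Tate}). Hence the classes $\Gamma _{U}$ and the two fibre classes span $H^{2}(C\times C)$ rationally, and (\ref{illusie}) applies to $C\times C$.

\begin{lemma}
\label{join}On the eigenspace of any non-trivial character of $T'$, the map $\gamma ^{t}\gamma $ is multiplication by $-(q+1)$.
\end{lemma}

\begin{proof}
The Segre threefold $\{(sz:tUz)\}\simeq \PP^{1}\times \PP^{2}$ has degree $3$ in $\PP^{5}$, and $X$ cuts on it the divisor $(s^{q+1}-t^{q+1})f(z)=0$. Therefore:
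\begin{equation*}
\gamma (\Gamma _{U})=3\eta -\sum\nolimits_{t\in \mu }\Pi _{tU}.
\end{equation*}
The inverse image of $\Pi _{tU}$ in the $\PP^{1}$-bundle is a reduced curve projecting isomorphically onto $\Gamma _{U}$, so $\gamma ^{t}(\Pi _{tU})=\Gamma _{U}$. We obtain $\gamma ^{t}\gamma (\Gamma _{U})=3\gamma ^{t}(\eta )-(q+1)\Gamma _{U}$. The class $\gamma ^{t}(\eta )$ and the fibre classes are fixed by $T'$, so the lemma follows by projecting to the given eigenspace.
\end{proof}

\begin{proposition}
\label{fourfold}If $m=2$ and $n\geq 3$, then $L\neq N$.
\end{proposition}

\begin{proof}
Choose $b_{i}\in \{1,2\}$, for $i\in \Z$, with $b_{i+n}=3-b_{i}$ and $(b_{0},b_{1},b_{2})=(1,2,1)$. We first find $\beta \in \{1,\dots ,q\}^{3}$ such that, for every $i$, the fractional parts of the three numbers $p^{i}\beta _{j}/(q+1)$ add up to $b_{i}$. We have:
\begin{equation*}
\frac{\beta _{j}}{q+1}=\frac{(\beta _{j}-1)q+(q-\beta _{j})}{q^{2}-1}.
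\end{equation*}
So the base $p$ expansion of this number has period $2n$, its first $n$ digits are arbitrary, and the next $n$ are their complements to $p-1$. Since $0\leq pb_{i}-b_{i+1}\leq 3(p-1)$, we can arrange that the three digits in position $i$ add up to $pb_{i}-b_{i+1}$ for $0\leq i<n$. The same then holds for all $i$. As in Lemma \ref{count}, this gives the required $\beta $.

In particular $\sum_{j}\beta _{j}\equiv 0\ (\mathrm{mod}\ q+1)$, so $\beta $ is a character of $\mu ^{3}$ occurring in $H^{1}(C)$. Let $\alpha =(\beta ,\beta )$. By Lemma \ref{hodge} we have $h_{i}(\alpha )=3-2b_{i}$, a sequence which begins with $1,-1,1$. Thus $D(\alpha )>E(\alpha )$.

The $\alpha $-eigenspaces of $H_{cris}^{2}(C\times C/W)$ and of $H$ both have rank one. By Lemma \ref{join}, $\gamma $ and $\gamma ^{t}$ are isomorphisms between them, inverse to each other up to a unit. As both maps preserve Tate classes, (\ref{illusie}) gives:
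\begin{equation*}
(\cT\otimes W)_{\alpha }=\gamma \left( (\NS(C\times C)\otimes W)_{\alpha }\right) \subseteq (N\otimes W)_{\alpha }.
\end{equation*}
The same holds for the inverse character. By Proposition \ref{levelT}, $N\otimes W$ then has level $E(\alpha )$ at $\alpha $. By Proposition \ref{transfer}, $L\otimes W$ has level $D(\alpha )$ there. So $L\neq N$.
\end{proof}

\subsection{Cones}

We now keep $q$ fixed, and write $X_{m}$, $L_{m}$, $N_{m}$, $\eta _{m}$ to indicate the dependence on $m$.

\begin{lemma}
\label{cones}If $L_{m+1}=N_{m+1}$, then $L_{m}=N_{m}$.
\end{lemma}

\begin{proof}
The skew-Hermitian space defining $X_{m+1}$ is the orthogonal sum of the one defining $X_{m}$ and of a plane spanned by two isotropic lines $P$, $P'$. Taking cones with vertex $P$ or $P'$ is given by correspondences, and so defines homomorphisms $\kappa ,\kappa ':N_{m}\rightarrow N_{m+1}$. Let $\rho :N_{m+1}\rightarrow N_{m}\otimes \Q$ be the adjoint of $\kappa '$.

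Let $\Lambda $ be maximal isotropic in the larger space, and let $\Lambda _{1}$ be the image of $\Lambda \cap P'^{\perp }$ in $P'^{\perp }/P'$. This is a maximal isotropic subspace of the smaller space. If $\Lambda _{2}$ is another one, then $\dim (\Lambda \cap (P'+\Lambda _{2}))$ equals $\dim (\Lambda _{1}\cap \Lambda _{2})$ if $P'\not\subset \Lambda $, and exceeds it by one if $P'\subset \Lambda $. The classes $\Lambda _{2}$ span $N_{m}\otimes \Q$, so (\ref{numbers}) gives $\rho (\Lambda )=\Lambda _{1}$ in the first case and $\rho (\Lambda )=\eta _{m}-q\Lambda _{1}$ in the second. Hence $\rho (L_{m+1})\subseteq L_{m}$.

Taking $\Lambda =P+\Lambda _{1}$, we see that $\rho \kappa $ is the identity on $L_{m}$, and therefore on $N_{m}$. So $N_{m}\subseteq \rho (N_{m+1})=\rho (L_{m+1})\subseteq L_{m}$.
\end{proof}

\begin{theorem}
\label{higher}Let $m\geq 2$. The $m$-dimensional linear subspaces of the Fermat hypersurface of dimension $2m$ and degree $p^{n}+1$ over $k$ generate its group of $m$-cycles modulo numerical equivalence if and only if $n\leq 2$.
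\end{theorem}

\begin{proof}
For $n\leq 2$ this is Corollary \ref{small}. For $n\geq 3$ we have $L_{2}\neq N_{2}$ by Proposition \ref{fourfold}, and Lemma \ref{cones} gives $L_{m}\neq N_{m}$ for all $m\geq 2$.
\end{proof}

\end{document}
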